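# A short proof of the continuum limit of $p$-biharmonic equations on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi and Burger proved that solutions of the $p$-biharmonic equation on random geometric graphs converge in $TL^p$ to the solution of a weighted $p$-biharmonic Neumann problem. We give a short proof in which the nonlinear part consists of two elementary inequalities, both valid on every finite weighted graph. It needs no transport maps, Poincaré inequality, compactness theorem or identification of weak limits. It also gives a stronger conclusion under weaker hypotheses.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain with smooth boundary ($C^3$ suffices) and outer normal $\nu$. Let $\mu=\rho\,dx$ be a probability measure on $\Omega$, with $\rho\in C^1(\overline\Omega)$ and $\rho>0$ on $\overline\Omega$. Let $x_1,x_2,\dots$ be independent samples of $\mu$, and put $\mu_n=\frac1n\sum_{i\le n}\delta_{x_i}$.

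Let $\eta:[0,\infty)\to[0,\infty)$ be a bounded Borel function that vanishes on $[2,\infty)$ and has $\sigma:=\int_{\mathbb R^d}\eta(|z|)z_1^2\,dz>0$. For $\varepsilon=\varepsilon_n\to0$, define the nonnegative graph and continuum Laplacians
$$
A_nw(x_i)=\frac1{n\varepsilon^{d+2}}\sum_{j=1}^n\eta\Big(\frac{|x_i-x_j|}{\varepsilon}\Big)\big(w(x_i)-w(x_j)\big),
\qquad
Aw=-\frac{\sigma}{2\rho}\operatorname{div}(\rho^2\nabla w).
$$

Fix $1<p<\infty$, $\lambda>0$ and a bounded Borel function $f$ on $\Omega$. Write $q=p/(p-1)$ and $J(s)=|s|^{p-2}s$. The graph $p$-biharmonic equation is
$$
A_nJ(A_nu_n)=\lambda(f-u_n)\quad\text{on }\{x_1,\dots,x_n\}. \tag{1}
$$
It has a unique solution, being the Euler–Lagrange equation of a strictly convex, coercive function.

For $1<r<\infty$ put
$$
D_r=\{w\in W^{2,r}(\Omega):\partial_\nu w=0\text{ on }\partial\Omega\},\qquad
\mathcal C=\{\phi\in C^2(\overline\Omega):\partial_\nu\phi=0\text{ on }\partial\Omega\}.
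$$
A *weak solution* of the continuum Neumann problem is a function $u\in D_p\cap L^2$ such that
$$
\int J(Au)\,A\phi\,d\mu=\lambda\int(f-u)\phi\,d\mu\qquad\text{for all }\phi\in\mathcal C. \tag{2}
$$
The minimizer of $\int\big(\frac1p|Aw|^p+\frac\lambda2|w-f|^2\big)d\mu$ over $D_p$ is one. Shi and Burger [1] require (2) for all $\phi\in D_p$. Taking $\phi=u$ then forces $u\in L^2$, so their weak solutions are weak solutions in our sense.

The $TL^r$ distance of García Trillos and Slepčev [2] between $(\mu_n,u_n)$ and $(\mu,u)$ is
$$
\inf_\pi\Big(\iint |x-y|^r+|u_n(x)-u(y)|^r\,d\pi(x,y)\Big)^{1/r},
$$
where $\pi$ ranges over the couplings of $\mu_n$ and $\mu$.

**Theorem 1.** *Let $u_n$ solve (1), let $u$ be a weak solution, and assume*
$$
n\varepsilon_n^{d+2}/\log n\to\infty. \tag{3}
$$
*Then, almost surely, $(\mu_n,u_n)\to(\mu,u)$ in $TL^p$. If $p\ge2$, the convergence holds in $TL^r$ for every $1\le r<\infty$.*

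### Previous results

The $TL^p$ convergence is the main theorem of Shi and Burger [1, Theorem 5.2]. They assume in addition that $f$ is continuous, that $\eta$ is nonincreasing and piecewise Lipschitz, and that $n\varepsilon_n^{2d}/\log n\to\infty$. Since $2d\ge d+2$, their last condition implies (3). Thus Theorem 1 contains their theorem.

Their proof is the only one I know for general $p$. Besides consistency of the graph Laplacian and linear elliptic theory, it uses:

- rates for $\infty$-transport maps from $\mu$ to $\mu_n$, with a separate construction for $d=2$;
- a compactness theorem for nonlocal energies and a nonlocal Poincaré inequality;
- uniform estimates for solutions and gradients of nonlocal and graph Poisson equations;
- extraction of weak limits, which are then identified by Minty's monotonicity method.

For $p=2$, on the torus and with smooth data, García Trillos, Murray and Thorpe [3] obtain convergence rates. Mercer and van Gennip [4] have recently proved uniform Poincaré and Sobolev inequalities on geometric graphs, again using transport maps.

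### What is new

All four items in the list above are replaced by the two inequalities of Section 2.

- Lemma 2 bounds the $L^2$ error by a duality gap. This device comes from a posteriori error analysis (Prager and Synge [5], Repin [6]).
- Lemma 3 states that $\|u_n\|_r\le C(p,r)\|f\|_r$ for $p\ge2$ and $2<r<\infty$, with a constant independent of the graph. It appears to be new for $p>2$. For $p=2$ it follows from the sectoriality theorem of Liskevich and Perelmuter [7], whose reduction to a two-point inequality suggested our proof (see also [8]).

Section 3 proves the two standard linear facts we need, and Section 4 concludes. No lemma of [1] is used. Beyond textbook analysis and probability, the only input is the classical theory of the linear Neumann problem, stated as (E) below.

Replacing $\eta$ by $\lambda^{-1/p}\eta$ divides the left sides of (1) and (2) by $\lambda$. **We therefore assume $\lambda=1$.**

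## 2. Two inequalities on an arbitrary graph

In this section $V$ is a finite set, and integrals and norms refer to the uniform probability measure on $V$. Let
$$
Bw(x)=\sum_{y\in V}c_{xy}\big(w(x)-w(y)\big),\qquad c_{xy}=c_{yx}\ge0 .
$$
Then
$$
\int g\,Bw=\frac1{2|V|}\sum_{x,y}c_{xy}\big(g(x)-g(y)\big)\big(w(x)-w(y)\big), \tag{4}
$$
so $B$ is symmetric. Suppose that $u,f:V\to\mathbb R$ satisfy $BJ(Bu)=f-u$. With $v=J(Bu)$, this reads
$$
Bu=|v|^{q-2}v,\qquad Bv=f-u. \tag{5}
$$
Put
$$
Y(s,t)=\tfrac1p|s|^p+\tfrac1q|t|^q-st .
$$
By Young's inequality $Y\ge0$, and $Y(s,J(s))=0$.

**Lemma 2.** *For all $\varphi,\psi:V\to\mathbb R$,*
$$
\tfrac12\|u-\varphi\|_2^2\le\int\Big[Y(B\varphi,\psi)+\tfrac12(\varphi+B\psi-f)^2\Big].
$$

*Proof.* By (5), $f-\varphi-B\psi=(u-\varphi)+B(v-\psi)$. Squaring and using the symmetry of $B$ gives
$$
\tfrac12\|f-\varphi-B\psi\|_2^2\ge\tfrac12\|u-\varphi\|_2^2+\int(Bu-B\varphi)(v-\psi).
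$$
Since $Y\ge0$ and $Y(Bu,v)=0$, the last integrand is
$$
Y(Bu,\psi)+Y(B\varphi,v)-Y(Bu,v)-Y(B\varphi,\psi)\ \ge\ -Y(B\varphi,\psi).\qquad\square
$$

**Lemma 3.** *If $p\ge2$ and $2<r<\infty$, then $\|u\|_r\le C\|f\|_r$, where $C$ depends only on $p$ and $r$.*

*Proof.* Here $1<q\le2$. With $H(s,t)=\frac12s^2+\frac1q|t|^q$, system (5) becomes
$$
(Bu,Bv)=(\partial_tH,-\partial_sH)(u,v)+(0,f). \tag{6}
$$
We test it with the continuous vector field
$$
F(s,t)=KH^a\,\nabla H+H^b\,(-t,s),\qquad b=\tfrac r2-1,\quad a=b+\tfrac1q-\tfrac12 .
$$
Note that $a\ge b>0$. The second term of $F$ will produce the estimate. The first is orthogonal to $(\partial_tH,-\partial_sH)$ and serves to make $F$ monotone.

*Step 1: for large $K=K(p,r)$, we have $(F(z)-F(z'))\cdot(z-z')\ge0$ for all $z,z'\in\mathbb R^2$.*

We must show that $\Theta=(\alpha,\beta)\cdot F$ is nondecreasing along every line $\tau\mapsto(s,t)=z+\tau(\alpha,\beta)$. By continuity we may assume $\beta\ne0$. Then $t$ vanishes at only one point of the line, so it suffices to show $\Theta'\ge0$ where $t\neq0$. Here primes denote derivatives in $\tau$.

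We have $\Theta=KH^aH'+H^b\omega$, where $\omega=s\beta-t\alpha$ is constant along the line. Since
$$
H''=\alpha^2+(q-1)|t|^{q-2}\beta^2
$$
and $q\le2$,
$$
|\omega|\le C\big(|s|\,|t|^{1-q/2}+|t|\big)\sqrt{H''}\le C_0H^{1/q}\sqrt{H''},
$$
with $C_0$ depending only on $p$. The arithmetic–geometric mean inequality and the identity $b-1+\frac1q=a-\frac12$ now give
$$
\Theta'=K\big(aH^{a-1}(H')^2+H^aH''\big)+bH^{b-1}H'\omega
\ \ge\ \big(2K\sqrt a-bC_0\big)H^{a-1/2}|H'|\sqrt{H''}.
$$
So $K=bC_0/(2\sqrt a)$ works.

*Step 2: the estimate.* Evaluate $H$ and $F=(F_1,F_2)$ at $(u,v)$. By (4), Step 1 and (6),
$$
0\le\int\big(F_1\,Bu+F_2\,Bv\big)=-\int H^b\big(u^2+|v|^q\big)+\int fF_2 .
$$
Now $u^2+|v|^q\ge H$, and
$$
|F_2|\le KH^a|v|^{q-1}+H^b|u|\le CH^{b+1/2}.
$$
Hence $\int H^{r/2}\le C\int|f|\,H^{(r-1)/2}$. Hölder's inequality gives $\|H^{1/2}\|_r\le C\|f\|_r$, and $|u|\le\sqrt{2H}$. $\square$

## 3. Two linear facts

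### Consistency

The next lemma is the usual Taylor and Bernstein argument; compare [9, 10].

**Lemma 4.** *Assume (3) and let $\phi\in\mathcal C$. Almost surely,*
$$
\sup_n\max_{i\le n}|A_n\phi(x_i)|<\infty
\qquad\text{and}\qquad
\|A_n\phi-A\phi\|_{L^1(\mu_n)}\to0 .
$$

*Proof.* Extend $\phi$ to $C_c^2(\mathbb R^d)$ and $\rho$ to $C^1_c(\mathbb R^d)$. Put
$$
k(x,y)=\varepsilon^{-d-2}\eta(|x-y|/\varepsilon)\big(\phi(x)-\phi(y)\big),\qquad
A^\varepsilon\phi(x)=\int_\Omega k(x,y)\,d\mu(y).
$$
Then $A_n\phi(x_i)=\frac1n\sum_{j\ne i}k(x_i,x_j)$, with $|k|\le C\varepsilon^{-d-1}$ and $\int k(x,y)^2d\mu(y)\le C\varepsilon^{-d-2}$. Apply Bernstein's inequality conditionally on $x_i$ and sum over $i$. For $0<\delta<1$ this gives
$$
\mathbb P\Big(\max_{i\le n}\big|A_n\phi(x_i)-\tfrac{n-1}nA^\varepsilon\phi(x_i)\big|>\delta\Big)\le2n\exp\big(-c\delta^2n\varepsilon^{d+2}\big).
$$
By (3) and Borel–Cantelli, the maximum tends to $0$ almost surely.

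Let $Z=\{|z|<2:x+\varepsilon z\in\Omega\}$. Taylor's formula gives, uniformly in $x\in\overline\Omega$,
$$
-A^\varepsilon\phi(x)=\frac{\rho}{\varepsilon}\nabla\phi\cdot\int_Z\eta(|z|)z\,dz
+\int_Z\eta(|z|)\Big[\frac\rho2\,z\cdot D^2\phi\,z+(\nabla\phi\cdot z)(\nabla\rho\cdot z)\Big]dz+o(1), \tag{7}
$$
where $\rho$, $\phi$ and their derivatives are evaluated at $x$. Let $\ell=\operatorname{dist}(x,\partial\Omega)$.

If $\ell\ge2\varepsilon$, then $Z$ is the whole ball. The first term of (7) vanishes, and the second equals $\sigma(\frac\rho2\Delta\phi+\nabla\rho\cdot\nabla\phi)=-A\phi(x)$.

If $\ell<2\varepsilon$, let $\nu$ be the normal at a nearest boundary point. Since the boundary is $C^2$, the set $Z$ differs from $Z'=\{|z|<2:z\cdot\nu<\ell/\varepsilon\}$ by a set of volume $O(\varepsilon)$. By symmetry, $\int_{Z'}\eta(|z|)z\,dz$ is a bounded multiple of $\nu$. The Neumann condition gives $\nabla\phi(x)\cdot\nu=O(\varepsilon)$. Hence (7) is uniformly bounded.

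So $A_n\phi(x_i)$ is uniformly bounded, and $A_n\phi-A\phi\to0$ uniformly on the sample points with $\ell\ge2\varepsilon$. By the strong law of large numbers, the proportion of the other sample points has limit superior at most $\mu(\ell<1/m)$ for every $m$. This proportion therefore tends to $0$. $\square$

*Remark.* The convergence $A^\varepsilon\phi\to A\phi$ need not be uniform up to the boundary, although [1, Lemma 3.1] asserts this. Take the unit ball, constant $\rho$ and $\phi=(1-|x|^2)^2$. Then (7) gives $A^\varepsilon\phi\to\frac12A\phi\ne A\phi$ on $\partial\Omega$. We need only boundedness there.

### Approximation

In this subsection $L^r=L^r(\mu)$, $\langle g,h\rangle=\int gh\,d\mu$, and all exponents lie in $(1,\infty)$. We use the following classical result [11, Theorems 2.4.2.7 and 2.5.1.1].

> **(E)** For $t>0$, the operators $I+tA$ and $I-\Delta$ are isomorphisms from $D_r$ onto $L^r$. If $h\in C_c^\infty(\Omega)$, then $(I-\Delta)^{-1}h$ lies in $W^{3,r}(\Omega)$ for every $r$, and hence in $\mathcal C$.

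In particular, $\mathcal C$ is dense in every $D_r$. We also use Green's formula
$$
\langle Az,\zeta\rangle=\frac\sigma2\int_\Omega\rho^2\,\nabla z\cdot\nabla\zeta\,dx\qquad(z\in D_r,\ \zeta\in W^{1,r'}).
$$

**Lemma 5.** *Let $w\in L^a$ and $g\in L^b$ satisfy $\langle w,A\phi\rangle=\langle g,\phi\rangle$ for all $\phi\in\mathcal C$. Then there are $\phi_k\in\mathcal C$ with $\phi_k\to w$ in $L^a$ and $A\phi_k\to g$ in $L^b$.*

*Proof.* We smooth with the resolvent $R_t=(I+tA)^{-1}$. It does not depend on $r$, by uniqueness, and it is symmetric, by Green's formula.

For $r\ge2$, testing $z+tAz=h$ with $|z|^{r-2}z$ shows that $R_t$ is a contraction of $L^r$. By duality the same holds for $r<2$. Since $R_th-h=-tR_tAh$ for $h\in C_c^\infty(\Omega)$, it follows that $R_t\to I$ strongly in every $L^r$ as $t\to0$.

By Sobolev embedding, $R_t$ maps $L^r$ into $L^s$ whenever $\frac1r-\frac1s\le\frac1d$. Hence $S_t=R_t^{d+1}$ maps every $L^r$ into every $D_s$. Both $S_t$ and $AS_t=(R_t^d-R_t^{d+1})/t$ are symmetric.

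By density, the hypothesis extends to $\phi=S_th$ with $h\in C_c^\infty(\Omega)$. Therefore
$$
\langle AS_tw,h\rangle=\langle w,AS_th\rangle=\langle g,S_th\rangle=\langle S_tg,h\rangle .
$$
As $t\to0$, we thus have $S_tw\to w$ in $L^a$ and $AS_tw=S_tg\to g$ in $L^b$. Finally, approximate $S_tw$ in $D_{\max(a,b)}$ by elements of $\mathcal C$. $\square$

## 4. Proof of Theorem 1

For $\varphi,\psi\in\mathcal C$ define
$$
G(\varphi,\psi)=\int\Big[Y(A\varphi,\psi)+\tfrac12(\varphi+A\psi-f)^2\Big]d\mu .
$$
Define $G_n$ in the same way, with $A_n$ and $\mu_n$ in place of $A$ and $\mu$.

**Step 1: the continuum gap can be made small.** Put $v=J(Au)\in L^q$. Lemma 5 applies to $(u,Au)\in L^2\times L^p$ by Green's formula, and to $(v,f-u)\in L^q\times L^2$ by (2). It gives $\varphi_k,\psi_k\in\mathcal C$ with
$$
\varphi_k\to u\text{ in }L^2,\qquad A\varphi_k\to Au\text{ in }L^p,\qquad
\psi_k\to v\text{ in }L^q,\qquad A\psi_k\to f-u\text{ in }L^2 .
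$$
Since $Y(Au,v)=0$, we get $G(\varphi_k,\psi_k)\to0$.

**Step 2: mean-square convergence.** Fix a Borel representative of $u$, and fix $k$. The integrand of $G_n(\varphi_k,\psi_k)$ is a locally Lipschitz function of $(\varphi_k,\psi_k,A_n\varphi_k,A_n\psi_k,f)$. By Lemma 4, replacing $A_n$ by $A$ in it changes the integral by $o(1)$ almost surely. The strong law of large numbers then gives, almost surely and for all $k$ at once,
$$
G_n(\varphi_k,\psi_k)\to G(\varphi_k,\psi_k),\qquad
\|\varphi_k-u\|_{L^2(\mu_n)}\to\|\varphi_k-u\|_{L^2(\mu)} .
$$
By Lemma 2 with $B=A_n$ and the triangle inequality,
$$
\limsup_{n\to\infty}\|u_n-u\|_{L^2(\mu_n)}\le\sqrt{2G(\varphi_k,\psi_k)}+\|\varphi_k-u\|_{L^2(\mu)} .
$$
Letting $k\to\infty$, we obtain
$$
\|u_n-u\|_{L^2(\mu_n)}\to0\quad\text{almost surely.} \tag{8}
$$

**Step 3: convergence in $TL^r$.** Let $\gamma_n$ be the law of $(x,u_n(x))$ under $\mu_n$, and $\gamma$ the law of $(x,u(x))$ under $\mu$. These measures are carried by graphs of functions, so their couplings correspond to the couplings of $\mu_n$ and $\mu$. Thus the $TL^r$ distance is the $r$-Wasserstein distance between $\gamma_n$ and $\gamma$, for a norm on $\mathbb R^{d+1}$.

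The empirical measures of the independent points $(x_i,u(x_i))$ converge weakly to $\gamma$ almost surely. By (8), testing with bounded Lipschitz functions, so do the $\gamma_n$. Weak convergence together with bounded moments of order $s$ implies $r$-Wasserstein convergence for all $1\le r<s$ [12, Theorem 7.12].

If $p<2$, take $s=2$. The second moments of $\gamma_n$ are bounded by (8) and the strong law.

If $p\ge2$, Lemma 3 gives $\|u_n\|_{L^s(\mu_n)}\le C(p,s)\sup|f|$ for every $2<s<\infty$. Hence the convergence holds in every $TL^r$, and in particular in $TL^p$. $\blacksquare$

## 5. A by-product: smaller radii

The proof of Theorem 1 is complete. Condition (3) entered only through the linear Lemma 4. If one is willing to quote a deeper linear theorem, the same argument reaches essentially the connectivity scale.

**Corollary 6.** *Let $\eta$ be nonincreasing and continuous at $0$. Then Theorem 1 holds with (3) replaced by $\varepsilon_n\gg(\log n/n)^{1/d}$ if $d\ge3$, and by $\varepsilon_n\gg(\log n)^{3/4}n^{-1/2}$ if $d=2$.*

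*Proof.* Under these hypotheses, [13, Theorem 1.2] gives the following almost surely. The eigenvalues of $A_n$ converge, with multiplicity, to the Neumann eigenvalues of $A$. Moreover, if $h_n\to h$ in $TL^2$, the projections of $h_n$ onto the corresponding groups of eigenvectors converge in $TL^2$ to the eigenprojections of $h$.

Let $\phi\in\mathcal C$, $h=\phi+A\phi\in C(\overline\Omega)$ and $\phi^{(n)}=(I+A_n)^{-1}h$. Expand in eigenvectors and control the tails by Parseval's identity. This shows that $\phi^{(n)}\to\phi$ in $TL^2$. Since $\phi$ is Lipschitz, $\|\phi^{(n)}-\phi\|_{L^2(\mu_n)}\to0$.

The maximum principle gives $|\phi^{(n)}|\le\sup|h|$, and $A_n\phi^{(n)}=h-\phi^{(n)}$. So the pair $(\phi^{(n)},A_n\phi^{(n)})$ is uniformly bounded, and its distance to $(\phi,A\phi)$ in $L^2(\mu_n)$ tends to $0$. Step 2 of Section 4 therefore works with Lemma 2 applied to $\varphi_k^{(n)}$ and $\psi_k^{(n)}$. Steps 1 and 3 are unchanged. $\square$
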